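\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,parskip,mathtools,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate]{label={\normalfont(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{copyball}{Theorem \ref{thm:ball}}
\newtheorem*{copyaverage}{Theorem \ref{thm:average}}
\newtheorem*{copyunion}{Theorem \ref{thm:union}}
\newtheorem*{copymain}{Theorem \ref{thm:main}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Amin}{A_{\mathrm{min}}}

\title{The Lagrangian capacity of convex or concave toric domains:
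a reduction to the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, unconditional proof that a convex or concave toric domain of
any dimension has Lagrangian capacity equal to its diagonal. Pereira obtained
this formula assuming a virtual perturbation scheme, and Faisal--Li proved it
using chain level string topology. We derive it from the value of the capacity
on balls, found by Cieliebak--Mohnke, by three explicit operations which carry
a Lagrangian torus into a ball of higher dimension without changing its minimal
symplectic area.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

The \textbf{minimal symplectic area} of a Lagrangian submanifold $L$ of a
symplectic manifold $(X,\omega)$ and the \textbf{Lagrangian capacity} of $X$,
both introduced by Cieliebak--Mohnke \cite{CM18}, are the numbers
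\begin{align*}
  \Amin(L) &\coloneqq \inf\{\omega(\sigma) \mid \sigma \in \pi_2(X,L),\
            \omega(\sigma) > 0\},\\
  c_L(X)   &\coloneqq \sup\{\Amin(L) \mid L \subset X
            \text{ is an embedded Lagrangian torus}\}.
\end{align*}
We study them for \textbf{toric domains}
$X_\Omega \coloneqq \mu^{-1}(\Omega) \subset \C^n$, where
$\Omega \subset \R^n_{\geq 0}$ and $\mu = (\mu_1,\ldots,\mu_n)$ has components
$\mu_j(z) \coloneqq \pi|z_j|^2$. The \textbf{diagonal} $\delta_\Omega$ is the
largest $a$ with $(a,\ldots,a) \in \Omega$. Three toric subsets of $\C^n$ will
matter to us: the \textbf{ball}, the \textbf{ellipsoid} and the (unbounded)
\textbf{nondisjoint union of cylinders},
\begin{align*}
  B^{2n}(a)         &\coloneqq \{\mu_1 + \cdots + \mu_n \leq a\},\\
  E(a_1,\ldots,a_n) &\coloneqq \{\mu_1/a_1 + \cdots + \mu_n/a_n \leq 1\},\\
  N(a)              &\coloneqq \{\min(\mu_1,\ldots,\mu_n) \leq a\}.
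\end{align*}
The case of the ball was settled in the paper which defined $c_L$.

\begin{copyball}[{\cite[Corollary 1.3]{CM18}}]
For all $m \geq 1$ and $a > 0$, we have $c_L(B^{2m}(a)) = a/m$.
\end{copyball}

Cieliebak--Mohnke left the ellipsoid open, conjecturing that its capacity is
$(1/a_1 + \cdots + 1/a_n)^{-1}$ \cite[Conjecture 1.5]{CM18}. This number is the
diagonal, and Pereira \cite{Per22} proposed that $c_L(X_\Omega) = \delta_\Omega$
for all convex or concave toric domains. The following is known.
\begin{enumerate}
  \item Pereira proved the formula for convex toric domains of dimension $4$
    \cite[Theorem 3.28]{Per22}. He proved it in general under the assumption
    that a virtual perturbation scheme defines linearized contact homology and
    the curve counts with tangency constraints \cite[Theorem 4.37]{Per22}. His
    argument adapts the neck stretching of \cite{CM18}, and then passes through
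    the McDuff--Siegel capacities, Siegel's higher capacities and the
    Gutt--Hutchings capacities.
  \item Faisal--Li \cite{FL26} proved the formula without that assumption. They
    bound $c_L$ by the Gutt--Hutchings capacities using an $S^1$-equivariant
    version of the chain level string topology of Fukaya and Irie. Their work
    also treats aspherical Lagrangians, more general Liouville domains and
    extremal tori, which we do not discuss.
\end{enumerate}
Our purpose is to show that the general formula follows from Theorem
\ref{thm:ball} by elementary constructions. That theorem, whose proof in
\cite{CM18} uses holomorphic curves with classical transversality, is the only
nonelementary result we quote. We use just its statement, but we use it in
dimensions larger than that of $X_\Omega$.

\subsection{Main results}

A product torus gives $c_L(X_\Omega) \geq \delta_\Omega$, so the task is to bound
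$\Amin(L)$ from above. Theorem \ref{thm:ball} bounds it by the maximum on $L$ of
the mean of the functions $\mu_j$. We first allow the mean to have weights.

\begin{copyaverage}
Let $L \subset \C^n$ be a Lagrangian torus, and let $w_1,\ldots,w_n \geq 0$ have
sum $1$. Then
\[
  \Amin(L) \leq \max_{L}\,(w_1\mu_1 + \cdots + w_n\mu_n).
\]
\end{copyaverage}

This already gives the conjecture for ellipsoids (Corollary
\ref{cor:ellipsoid}). The idea is visible for
$E(1,2) = \{2\mu_1 + \mu_2 \leq 2\}$. After an arbitrarily small enlargement of
the ellipsoid, a torus $L$ inside it can be moved off $\{z_1 = 0\}$. It then
lifts to a torus in $\C^3$ which has the same minimal area and on which
$\mu_3 = \mu_1$. The lift lies in $B^6(2+\eps)$, so
$\Amin(L) \leq (2+\eps)/3$, and $2/3$ is the diagonal of $E(1,2)$.

Next we replace the mean by the minimum.

\begin{copyunion}
Every Lagrangian torus $L \subset N(a)$ satisfies $\Amin(L) \leq a$.
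\end{copyunion}

For this we make $k$ copies of all the coordinates, and try to move a small
coordinate into the first position of each copy. Which coordinate is small
depends on the point, so the choice has to be interpolated, and the attempt can
fail where the interpolation happens. By interpolating at different places for
different copies, we ensure that at each point it fails for at most $n-1$ of
them. These failures are negligible in a mean over $k \gg n$ copies, and Theorem
\ref{thm:average} applies.

A convex or concave toric domain is contained in $N(\delta_\Omega)$, so we obtain
the formula.

\begin{copymain}
In every dimension, a convex or concave toric domain $X_\Omega$ satisfies
\[
  c_L(X_\Omega) = \delta_\Omega.
\]
\end{copymain}

\begin{remark}
Each of our operations has a classical source. Lemma \ref{lem:avoid} is a form
of Traynor's embedding of a disk into a slit disk \cite{Tra95}; see also
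\cite{Sch05}. Lemma \ref{lem:duplicate} is the lift from a symplectic quotient
which produces the Chekanov torus and the twist tori \cite{Che96,EP97,CS10}.
Faisal \cite{Fai26} uses lifts from quotients, and the fact that they preserve
$\Amin$, to carry the bounds of \cite{FL26} over to closed toric manifolds. Lemma
\ref{lem:exchange} is modelled on the lifting step of symplectic folding
\cite{LM95,Sch05}. The comparison with $N(\delta_\Omega)$ is taken from
\cite{GH18,Per22}. What appears to be new is the use of these operations to
reduce the problem to the ball.
\end{remark}

\subsection{Outline}

\textbf{Section \ref{sec:preliminaries}} fixes conventions, expresses $\Amin$ in
terms of periods, and states the theorem of Cieliebak--Mohnke.

\textbf{Section \ref{sec:operations}} constructs the three operations: avoiding
the coordinate hyperplanes, duplicating a coordinate, and exchanging two
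coordinates according to the size of a third.

\textbf{Section \ref{sec:computations}} contains the computations. The first two
operations handle ellipsoids, and the third extends the result to $N(a)$ and
hence to convex or concave toric domains.

\section{Preliminaries on Lagrangian tori}
\label{sec:preliminaries}

\subsection{Toric domains}

On $\C^* \coloneqq \C \setminus \{0\}$ we use the coordinates
$(\rho,\theta) \in \R_{>0} \times \R/\Z$ given by
$z = \sqrt{\rho/\pi}\, e^{2\pi i\theta}$. The symplectic form of $\C^n$ is
$\omega = \dd\lambda$, where
\[
  \lambda \coloneqq \frac12 \sum_{j=1}^n (x_j\,\dd y_j - y_j\,\dd x_j),
  \qquad
  \lambda|_{(\C^*)^n} = \sum_{j=1}^n \rho_j\,\dd\theta_j .
\]
Our sign convention for Hamilton's equations is
$\dot\rho_j = -\partial H/\partial\theta_j$ and
$\dot\theta_j = \partial H/\partial\rho_j$.

For a toric domain $X_\Omega$, we require $\Omega$ to be a compact neighbourhood
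of $0$ in $\R^n_{\geq 0}$ which is star-shaped about $0$. The boundary need not
be smooth. As in \cite{GH18,Per22}, $X_\Omega$ is \textbf{convex} when the set
\[
  \hat\Omega \coloneqq \{x \in \R^n \mid (|x_1|,\ldots,|x_n|) \in \Omega\}
\]
is convex, and \textbf{concave} when $\R^n_{\geq 0} \setminus \Omega$ is convex.

\begin{lemma}
\label{lem:inclusion}
A convex or concave toric domain $X_\Omega$ is contained in $N(\delta_\Omega)$.
\end{lemma}
\begin{proof}
Suppose that some $x \in \Omega$ has $\min_j x_j > \delta_\Omega$. Choose $t$
with $\delta_\Omega < t < \min_j x_j$, so that
$p \coloneqq (t,\ldots,t) \notin \Omega$. In the convex case, $\hat\Omega$
contains the points $(\pm x_1,\ldots,\pm x_n)$ and hence their convex hull, which
contains $p$. This is a contradiction. In the concave case,
$q \coloneqq p + s(x-p)$ lies in $\R^n_{\geq 0} \setminus \Omega$ for large
$s > 1$, because $\Omega$ is bounded. Since $x$ lies on the segment from $p$ to
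$q$, we get $x \notin \Omega$, again a contradiction.
\end{proof}

\subsection{Lagrangian capacity}

All Lagrangian tori are embedded. The \textbf{period group} of a Lagrangian torus
$L \subset \C^n$ is
\[
  P(L) \coloneqq \Bigl\{ \int_\gamma \lambda \Bigm|
  \gamma \text{ is a loop in } L \Bigr\} \subset \R .
\]

\begin{lemma}
\label{lem:periods}
Let $L \subset \C^n$ be a Lagrangian torus.
\begin{enumerate}
  \item In any star-shaped subset $X \subset \C^n$ containing $L$, we have
    $\Amin(L) = \inf (P(L) \cap \R_{>0})$.
  \item For any symplectomorphism $\phi$ of $\C^n$, we have $P(\phi(L)) = P(L)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every loop in $L$ bounds a disk in $X$, and by Stokes' theorem the area of such a
disk is the integral of $\lambda$ over the loop. This proves (1). For (2), the
form $\phi^*\lambda - \lambda$ is closed on $\C^n$, hence exact.
\end{proof}

Thus $\Amin(L)$ does not depend on the star-shaped set in which it is computed,
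and it is invariant under symplectomorphisms of $\C^n$. We use both facts freely.

\begin{lemma}
\label{lem:lower}
Every toric domain satisfies $c_L(X_\Omega) \geq \delta_\Omega$.
\end{lemma}
\begin{proof}
The torus $\mu^{-1}(\delta_\Omega,\ldots,\delta_\Omega) \subset X_\Omega$ is
Lagrangian, with period group $\delta_\Omega\Z$.
\end{proof}

\begin{theorem}[{\cite[Corollary 1.3]{CM18}}]
\label{thm:ball}
For all $m \geq 1$ and $a > 0$, we have $c_L(B^{2m}(a)) = a/m$.
\end{theorem}

In \cite{CM18} this is stated for the open ball of radius $1$, whose capacity is
$\pi/m$. The version above follows by scaling, since a closed ball lies in every
larger open one.

\section{Operations on Lagrangian tori}
\label{sec:operations}

In this section we describe three ways to change the image of a Lagrangian torus
under $\mu$ while keeping its period group. The first (Lemma \ref{lem:avoid})
prepares the torus for the second (Lemma \ref{lem:duplicate}), which raises the
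dimension. The third (Lemma \ref{lem:exchange}) is needed only in Section
\ref{sec:union}.

\subsection{Avoiding the coordinate hyperplanes}

\begin{lemma}
\label{lem:avoid}
Let $L \subset \C^n$ be a Lagrangian torus and $\eps > 0$. There is a
symplectomorphism $\Psi$ of $\C^n$ such that
\[
  0 < \mu_j(\Psi(z)) \leq \mu_j(z) + \eps
  \qquad \text{for all } z \in L \text{ and } j = 1,\ldots,n.
\]
\end{lemma}
\begin{proof}
Choose $R > 0$ with $L \subset B^{2n}(R)$. It suffices to find a
symplectomorphism $\psi$ of $\C$ such that
\begin{equation}
  \label{eq:slit}
  0 < \pi|\psi(z)|^2 \leq \pi|z|^2 + \eps
  \qquad \text{whenever } \pi|z|^2 \leq R,
\end{equation}
and to set $\Psi \coloneqq \psi \times \cdots \times \psi$. We use a flow which
moves quickly inwards along one ray and moves outwards only slowly.

Take $\eta > 0$ so small that
$(\sqrt{\rho+\eta} + \sqrt{\eta})^2 \leq \rho + \eps$ for all $\rho \in [0,R]$.
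Let $b \colon \R/\Z \to \R_{\geq 0}$ be a smooth bump function with
$b(0) = R + \eta$ and integral $\eta$. Then
$h(\theta) \coloneqq \int_0^\theta (b(s) - \eta)\,\dd s$ is a smooth function on
$\R/\Z$ with
\[
  h(0) = 0, \qquad h'(0) = R, \qquad h' \geq -\eta .
\]
Let $\beta \colon \R_{\geq 0} \to [0,1]$ be smooth, equal to $0$ near $0$ and
equal to $1$ on $[\eta,\infty)$. The Hamiltonian $\beta(\rho)h(\theta)$ is smooth
on $\C$, and its equations are
\[
  \dot\rho = -\beta(\rho)h'(\theta), \qquad
  \dot\theta = \beta'(\rho)h(\theta).
\]
Since $\dot\rho$ is bounded, the flow is complete. Let $\phi$ be its time-one
map. From $\dot\rho \leq \eta$ we get $\pi|\phi(z)|^2 \leq \pi|z|^2 + \eta$ for
all $z$. Moreover, $(\rho,\theta) = (R + \eta - Rt, 0)$ is a trajectory for
$t \in [0,1]$. Its endpoints $p$ and $q = \phi(p)$ satisfy
$\pi|p|^2 = R + \eta$ and $\pi|q|^2 = \eta$.

Define $\psi(z) \coloneqq \phi(z) - q$. The only zero of $\psi$ is $p$, which
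gives the first inequality in \eqref{eq:slit}. For the second, let
$\rho = \pi|z|^2 \leq R$. Then
\[
  \pi|\psi(z)|^2 \leq \pi(|\phi(z)| + |q|)^2
  \leq (\sqrt{\rho+\eta} + \sqrt{\eta})^2 \leq \rho + \eps. \qedhere
\]
\end{proof}

\subsection{Duplicating a coordinate}

\begin{lemma}
\label{lem:duplicate}
Let $L \subset (\C^*)^n$ be a Lagrangian torus and $j \in \{1,\ldots,n\}$. There
is a Lagrangian torus $L' \subset (\C^*)^{n+1}$ such that
\[
  \Amin(L') = \Amin(L), \qquad
  \mu(L') = \{(x_1,\ldots,x_n,x_j) \mid x \in \mu(L)\}.
\]
\end{lemma}
\begin{proof}
Define $F \colon (\C^*)^n \times \R/\Z \to (\C^*)^{n+1}$ by
\[
  F(z,t) \coloneqq
  (z_1,\ldots,e^{-2\pi i t}z_j,\ldots,z_n,\ e^{2\pi i t}|z_j|).
\]
This is an embedding, since $t$ can be recovered smoothly from the last entry and
then $z$ from the others. Hence $L' \coloneqq F(L \times \R/\Z)$ is an embedded
$(n+1)$-torus, and $\mu(L')$ is as stated. We have
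\[
  F^*\lambda = \sum_{\ell \neq j} \rho_\ell\,\dd\theta_\ell
  + \rho_j(\dd\theta_j - \dd t) + \rho_j\,\dd t
  = \operatorname{pr}^*\lambda,
\]
where $\operatorname{pr}(z,t) \coloneqq z$. Therefore $L'$ is Lagrangian and
$P(L') = P(L)$.
\end{proof}

\subsection{Exchanging two coordinates}

\begin{lemma}
\label{lem:exchange}
For every smooth function $f \colon \R \to \R$ there is a symplectomorphism
$S_f \colon (z,u,v) \mapsto (\tilde z,\tilde u,\tilde v)$ of $\C^3$ such that:
\begin{enumerate}
  \item $|\tilde z| = |z|$ and $|\tilde u|^2 + |\tilde v|^2 = |u|^2 + |v|^2$;
  \item if $f(\pi|z|^2) = 0$, then $(\tilde u,\tilde v) = (u,v)$;
  \item if $f(\pi|z|^2) = 1$, then $(\tilde u,\tilde v) = (v,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Pass to the unitary coordinates $(z,u_+,u_-)$, where
$u_\pm \coloneqq (u \pm v)/\sqrt2$, and write $\rho = \pi|z|^2$ and
$s = \pi|u_-|^2$. The Hamiltonian $\frac12 f(\rho)s$ preserves $\rho$ and $s$, and
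its time-one map is
\[
  S_f(z,u_+,u_-) = \bigl(e^{\pi i f'(\rho)s}z,\ u_+,\ e^{\pi i f(\rho)}u_-\bigr).
\]
The three properties can be read off from this formula, since changing the sign
of $u_-$ exchanges $u$ and $v$.
\end{proof}

\section{Computations using only the ball}
\label{sec:computations}

\subsection{Ellipsoids}

We begin with the bound by weighted means. A rational weight is obtained by
repeating a coordinate the appropriate number of times.

\begin{theorem}
\label{thm:average}
Let $L \subset \C^n$ be a Lagrangian torus, and let $w_1,\ldots,w_n \geq 0$ have
sum $1$. Then
\[
  \Amin(L) \leq \max_{L}\,(w_1\mu_1 + \cdots + w_n\mu_n).
\]
\end{theorem}
\begin{proof}
Denote the right hand side by $M$. As $L$ is compact, $M$ depends continuously on
the weights. So we may assume that $w_j = m_j/m$, where the $m_j$ are positive
integers with sum $m$.

Let $\eps > 0$, and let $L_1 \coloneqq \Psi(L) \subset (\C^*)^n$ with $\Psi$ as in
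Lemma \ref{lem:avoid}. On $L_1$ we have $\sum_j m_j\mu_j \leq m(M+\eps)$. For each
$j$, apply Lemma \ref{lem:duplicate} to the $j$th coordinate $m_j - 1$ times. The
result is a Lagrangian torus $L_2 \subset \C^m$. Each point of $\mu(L_2)$ is
obtained from some $x \in \mu(L_1)$ by listing every $x_j$ exactly $m_j$ times, so
$L_2 \subset B^{2m}(m(M+\eps))$. Therefore
\begin{align*}
  \Amin(L)
  &= \Amin(L_1) && [\text{by Lemma \ref{lem:periods}}]\\
  &= \Amin(L_2) && [\text{by Lemma \ref{lem:duplicate}}]\\
  &\leq M + \eps && [\text{by Theorem \ref{thm:ball}}].
\end{align*}
Now let $\eps \to 0$.
\end{proof}

\begin{corollary}
\label{cor:ellipsoid}
$c_L(E(a_1,\ldots,a_n)) = (1/a_1 + \cdots + 1/a_n)^{-1}$.
\end{corollary}
\begin{proof}
The right hand side is the diagonal $\delta$ of the ellipsoid. The weights
$w_j \coloneqq \delta/a_j$ have sum $1$, and $\sum_j w_j\mu_j \leq \delta$ on the
ellipsoid. Apply Theorem \ref{thm:average} and Lemma \ref{lem:lower}.
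\end{proof}

\subsection{The nondisjoint union of cylinders}
\label{sec:union}

\begin{theorem}
\label{thm:union}
Every Lagrangian torus $L \subset N(a)$ satisfies $\Amin(L) \leq a$.
\end{theorem}
\begin{proof}
Let $\eps > 0$. By Lemma \ref{lem:avoid}, there is a Lagrangian torus
$L_1 \subset (\C^*)^n \cap N(a+\eps)$ with $\Amin(L_1) = \Amin(L)$. Choose $R$
with $L_1 \subset B^{2n}(R)$, and then let $k \geq 1$ be any integer.

\emph{Step 1: copying.} Apply Lemma \ref{lem:duplicate} $k$ times to each of the
$n$ coordinates of $L_1$. We get a Lagrangian torus
$L_2 \subset \C^n \times (\C^n)^k$ with $\Amin(L_2) = \Amin(L)$, all of whose
points $(z,\zeta^1,\ldots,\zeta^k)$ satisfy
\begin{equation}
  \label{eq:copies}
  \mu(\zeta^1) = \cdots = \mu(\zeta^k) = \mu(z) \in \mu(L_1).
\end{equation}
We call $\zeta^\ell = (\zeta^\ell_1,\ldots,\zeta^\ell_n)$ the $\ell$th block.

\emph{Step 2: exchanging.} Fix thresholds
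\[
  a + \eps = t_0 < t_1 < \cdots < t_k = a + 2\eps .
\]
For $\ell = 1,\ldots,k$, let $f_\ell \colon \R \to \R$ be smooth, equal to $1$ on
$(-\infty,t_{\ell-1}]$ and equal to $0$ on $[t_\ell,\infty)$. For
$j = 2,\ldots,n$, let $S_{\ell,j}$ be the symplectomorphism of
$\C^n \times (\C^n)^k$ which acts on $(z_j,\zeta^\ell_1,\zeta^\ell_j)$ as the map
$S_{f_\ell}$ of Lemma \ref{lem:exchange} and fixes the other coordinates. Define
\[
  \Phi_\ell \coloneqq S_{\ell,n} \circ \cdots \circ S_{\ell,2}, \qquad
  \Phi \coloneqq \Phi_k \circ \cdots \circ \Phi_1
\]
(these are the identity if $n = 1$). Every $S_{\ell,j}$ preserves $\mu(z)$ and the
norm of each block, and $\Phi_\ell$ changes no block other than the $\ell$th.

\emph{Step 3: estimating.} Fix a point $(z,\zeta^1,\ldots,\zeta^k) \in L_2$. Write
$x \coloneqq \mu(z)$, and let $(\tilde z,\tilde\zeta^1,\ldots,\tilde\zeta^k)$ be
the image of the point under $\Phi$. For every $\ell$, Equation
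\eqref{eq:copies} gives
\begin{equation}
  \label{eq:crude}
  \pi|\tilde\zeta^\ell_1|^2 \leq \pi\|\tilde\zeta^\ell\|^2
  = \pi\|\zeta^\ell\|^2 = x_1 + \cdots + x_n \leq R .
\end{equation}
Call $\ell$ \textbf{exceptional} if the open interval $(t_{\ell-1},t_\ell)$
contains one of $x_2,\ldots,x_n$. These intervals are disjoint, so at most $n-1$
indices are exceptional. We claim that
\begin{equation}
  \label{eq:fine}
  \pi|\tilde\zeta^\ell_1|^2 \leq a + 2\eps
  \qquad \text{if $\ell$ is not exceptional.}
\end{equation}
For such an $\ell$, each $j \geq 2$ falls into one of two cases. Either
$x_j \leq t_{\ell-1}$, and $S_{\ell,j}$ exchanges the first and $j$th entries of
the $\ell$th block, or $x_j \geq t_\ell$, and $S_{\ell,j}$ leaves the block as it
is.

Suppose that an exchange occurs, and let $j$ be the largest index for which it
does. The maps applied before $S_{\ell,j}$ do not touch the $j$th entry of the
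block, and those applied afterwards do not change the block. Hence
$\tilde\zeta^\ell_1 = \zeta^\ell_j$, and
$\pi|\tilde\zeta^\ell_1|^2 = x_j \leq t_{\ell-1}$ by \eqref{eq:copies}.

Suppose that no exchange occurs. Then $\tilde\zeta^\ell_1 = \zeta^\ell_1$, and
$x_j \geq t_\ell > t_0$ for all $j \geq 2$. Since $L_1 \subset N(t_0)$, it follows
that $\pi|\tilde\zeta^\ell_1|^2 = x_1 \leq t_0$. This proves \eqref{eq:fine}.

\emph{Step 4: averaging.} Apply Theorem \ref{thm:average} to the torus
$\Phi(L_2)$, with weight $1/k$ on the first entry of each block and weight $0$ on
all other coordinates. We obtain
\begin{align*}
  \Amin(L)
  &= \Amin(\Phi(L_2))
    && [\text{by Step 1 and Lemma \ref{lem:periods}}]\\
  &\leq \max_{\Phi(L_2)} \frac1k \sum_{\ell=1}^k \pi|\tilde\zeta^\ell_1|^2
    && [\text{by Theorem \ref{thm:average}}]\\
  &\leq a + 2\eps + \frac{(n-1)R}{k}
    && [\text{by \eqref{eq:crude} and \eqref{eq:fine}}].
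\end{align*}
The constant $R$ was chosen before $k$. Letting $k \to \infty$ and then
$\eps \to 0$ finishes the proof.
\end{proof}

\subsection{Convex or concave toric domains}

\begin{theorem}
\label{thm:main}
In every dimension, a convex or concave toric domain $X_\Omega$ satisfies
\[
  c_L(X_\Omega) = \delta_\Omega.
\]
\end{theorem}
\begin{proof}
Both $X_\Omega$ and $N(\delta_\Omega)$ are star-shaped, so
\begin{align*}
  \delta_\Omega
  &\leq c_L(X_\Omega)
    && [\text{by Lemma \ref{lem:lower}}]\\
  &\leq c_L(N(\delta_\Omega))
    && [\text{by Lemmas \ref{lem:inclusion} and \ref{lem:periods}}]\\
  &\leq \delta_\Omega
    && [\text{by Theorem \ref{thm:union}}]. \qedhere
\end{align*}
\end{proof}

\begin{remark}
Convexity and concavity entered only through Lemma \ref{lem:inclusion}. The same
three lines show that $c_L(X) = a$ for every star-shaped set $X$ with
$\mu^{-1}(a,\ldots,a) \subset X \subset N(a)$. This covers $N(a)$ itself, the
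cylinder $\{\mu_1 \leq a\}$, and the wider class of toric domains to which
Gutt--Pereira--Ramos extended Pereira's argument \cite[Theorem 18]{GPR22}.
\end{remark}

\end{document}
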